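# Further Planar Algorithms and a Complexity Classification of the Inhomogeneous Eight-Vertex Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the planar eight-vertex model when each vertex may draw its weights from an arbitrary fixed finite set of algebraic complex weight tables. For every such set, the partition function is either computable in polynomial time or #P-hard, according to an explicit and decidable criterion. The case of one table is the main theorem of Cai, Fan, Shao and Tang. We find three polynomial-time families missing from their list, so our theorem corrects their classification as well as extending it. The new algorithms exploit the parity of crossings of closed curves in the plane. The proof does not rely on any earlier classification of the six-vertex or eight-vertex model.

## 1 Introduction

Vertex models are classical sum-of-products computations in statistical mechanics. A configuration puts an arrow on each edge of a graph, and each vertex contributes a weight determined by the arrows around it. The partition function adds up the products of these weights. The eight-vertex model [Su, FW] lives on 4-regular graphs and allows the eight local patterns of even in-degree. Forbidding sources and sinks gives the six-vertex model. Both are Holant problems.

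On general graphs the two models were classified in [CFX] and [CF23]. Liu, Meng and Wang [LMW] have now classified all Boolean Holant problems with algebraic complex weights. Planar graphs admit additional algorithms, and less is known about them. There are planar classifications for Boolean #CSP [CF22], for Holant problems with symmetric signatures [CFGW], and for nonnegative graph homomorphisms [CT, LM]. For asymmetric signatures, Cai, Fu and Shao [CFS] treated one six-vertex signature, and Cai, Fan, Shao and Tang [CFST] treated one eight-vertex signature. In both papers all vertices carry the same weights. This leaves a natural question:

*Which sets of eight-vertex weight tables can be mixed freely on a planar graph without making the partition function hard?*

Theorem 3.1 answers this question for every finite set. Together with [LMW], it places each set in one of three classes: tractable on all graphs, tractable on planar graphs but #P-hard in general, or #P-hard on planar graphs.

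The answer is new even for one table. Give weight 1 to the source and the sink, weight $d=e^{\pi i/4}$ to the two saddles, and weight 0 to the other patterns. Going straight through every vertex decomposes the graph into closed curves, each with two admissible states. Two distinct plane curves cross an even number of times, so they interact through a power of $d^2=i$. The partition function is therefore a quadratic Gauss sum, computable in polynomial time.

This model is declared #P-hard in [CFST, Section 4.2]. The proof there interpolates with a gadget whose weights are $2d^2$ and $d+d^5$, and the second weight vanishes when $d^4=-1$. The omission affects later cases, and Theorem 3.1 of [CFST] is incorrect as stated unless $\mathrm{FP}=\#\mathrm P$. Corollary 3.2 gives the complete list.

Several ideas below come from earlier work.

- The decomposition into curves and the use of crossing parity are from [CFS].
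- The transformation in Lemma 2.1 is due to Cai and Liu [CL]. Its use for finding planar algorithms is from [CFST].
- Interpolation through multiplicative relations and the use of Möbius maps follow [CFX, CF23, CFS, CFST].
- The propagation in Lemma 4.2 is a version of the algorithms in [CFX, MWX].
- The interaction of equalities with exact-one constraints, used in Lemma 5.2, was studied in [CFGW].
- Organizing a Holant proof by its binary gadgets is standard on general graphs; see the account in [LMW].
- The valuations in Section 8 play a role similar to the entrywise logarithms of [CT].

## 2 Preliminaries

All weights are algebraic numbers. Let $\mu_n$ be the group of $n$-th roots of unity, and write $u\sim v$ if $u/v\in\mu_4$. A $2\times2$ matrix is *full* if it has no zero entry. It is *monomial* if it is invertible and either diagonal or antidiagonal.

### 2.1 Definitions and notations

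An *eight-vertex signature* is a function $f(x_1,x_2,x_3,x_4)$ on $\{0,1\}^4$ that vanishes on inputs of odd weight. Its *legs* $x_1,\dots,x_4$ are ordered counterclockwise. The eight even points form four complementary *pairs*, with entries named as in [CFST]:

| pair | points | entries |
|---|---|---|
| $A$ | $0000,\ 1111$ | $a,\ x$ |
| $B$ | $0011,\ 1100$ | $b,\ y$ |
| $C$ | $0110,\ 1001$ | $c,\ z$ |
| $D$ | $0101,\ 1010$ | $d,\ w$ |

For a finite set $\mathcal F$ of signatures, we abbreviate Pl-Holant$(\neq_2\mid\mathcal F)$ to $\mathrm{Pl}(\mathcal F)$. An instance is a plane 4-regular multigraph with a member of $\mathcal F$, in some rotation, at each vertex. A configuration gives opposite bits to the two ends of each edge. The output is the sum over configurations of the product of the vertex values.

Every configuration with even weight at all vertices has equally many vertices in states $0000$ and $1111$. So if $x=0$ throughout $\mathcal F$, we may set every $a$ to zero, and conversely. We also discard zero signatures. The resulting set is *reduced*: either it is *six-vertex*, meaning $a=x=0$ throughout, or some member has $a\ne0$ and some member has $x\neq0$.

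A *facet* consists of the four even points with a prescribed value of one leg. It contains one point from each pair. Any three points from distinct pairs lie in a unique facet, whose fourth point is their sum modulo 2. A *triangle* is a signature whose support consists of three such points. A *pin* is a leg that is constant on the support, so a triangle has exactly one pin.

### 2.2 Gadget construction

A signature is *realizable* if, up to a nonzero scalar, it is the signature of a planar gadget over $\mathcal F$. On the dangling legs of a gadget, the numbers of zeros and ones agree modulo 4. Hence realizable signatures of arity four are eight-vertex signatures, and binary ones have the form $(0,s,t,0)$. We identify the latter with the vector $(s,t)$, whose *ratio* is $t/s$.

Let $\mathcal R=\mathcal R(\mathcal F)\subseteq\mathbb C\cup\{\infty\}$ be the set of ratios of nonzero realizable binary signatures. It contains 1 and is closed under inversion. Its finite nonzero elements form a group.

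We write $f=(O,I)$, where the *outer* and *inner* matrices are
$$O=\begin{pmatrix}b&a\\x&y\end{pmatrix},\qquad I=\begin{pmatrix}d&c\\z&w\end{pmatrix}.$$
We use four operations.

**Rotation.** We have
$$f^{\pi/2}=\left(\begin{pmatrix}z&a\\x&c\end{pmatrix},\begin{pmatrix}w&b\\y&d\end{pmatrix}\right),\qquad f^{\pi}=\left(\begin{pmatrix}y&a\\x&b\end{pmatrix},I^{T}\right).$$

**Product.** Joining legs $x_4,x_3$ of $f$ to legs $x_1,x_2$ of $g=(O',I')$ gives $f\cdot g=(OO',II')$.

**Binary modification.** Attaching $(1,t)$ to a leg multiplies by $t$ the entries in which that leg is 1. On $x_1$ this is left multiplication by $D_t=(\mathrm{diag}(1,t),\mathrm{diag}(1,t))$. On $x_2$ it is left multiplication by $(\mathrm{diag}(1,t),\mathrm{diag}(t,1))$.

**Looping.** Closing $x_3,x_4$ with a binary signature $v$ gives the binary signature $Iv$.

If the middle leg is modified by $v$, the two $B$-entries of $f\cdot g$ become $K(f,g)v$, where primes denote entries of $g$ and
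$$K(f,g)=\begin{pmatrix}bb'&ax'\\xa'&yy'\end{pmatrix}=K(g,f)^T. \tag{1}$$

### 2.3 Holographic transformation

A *gauge* replaces $(a,x)$ by $(\gamma a,x/\gamma)$ in every signature, for one $\gamma\ne0$. It changes neither the partition function nor $\mathcal R$.

A signature has *arrow reversal symmetry* (ARS) if $f(\bar p)=f(p)$ for all $p$. It is then determined by $(a,b,c,d)$, or equivalently by
$$\lambda=(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=(d+c,\ d-c,\ b+a,\ b-a).$$
Products of ARS signatures correspond to coordinatewise products of these vectors. Rotation by $\pi/2$ corresponds to
$$\hat\lambda=\tfrac12(\lambda_0+\lambda_1+\lambda_2+\lambda_3,\ \lambda_0+\lambda_1-\lambda_2-\lambda_3,\ \lambda_0-\lambda_1+\lambda_2-\lambda_3,\ \lambda_0-\lambda_1-\lambda_2+\lambda_3).$$
Both operations commute with permutations of $\lambda_1,\lambda_2,\lambda_3$.

**Lemma 2.1** (cf. [CL, CFST]). *In a plane instance with ARS signatures, applying the same permutation of $\lambda_1,\lambda_2,\lambda_3$ at every vertex preserves the partition function.*

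*Proof.* Color the faces black and white, and orient each edge with black on its left. This configuration shows $0101$ or $1010$ at every vertex. Add it modulo 2 to all configurations. The edges become equalities, and $f$ becomes $g(p)=f(p\oplus0101)=f(p\oplus1010)$.

As a matrix from $(x_1,x_2)$ to $(x_4,x_3)$, the signature $g$ has eigenvalues $\lambda_0,\dots,\lambda_3$ on the vectors
$$|00\rangle+|11\rangle,\quad |00\rangle-|11\rangle,\quad |01\rangle+|10\rangle,\quad |01\rangle-|10\rangle .$$
The Hadamard transformation is orthogonal, so it preserves the partition function. It exchanges the second and third eigenvectors and fixes the others up to sign. Undoing the first step therefore exchanges $\lambda_1$ and $\lambda_2$. The gauge $\gamma=-1$ exchanges $\lambda_2$ and $\lambda_3$. ∎

A set $\mathcal F$ is *zero-field* if each member satisfies $f(\bar p)=\epsilon_f f(p)$ for a sign $\epsilon_f$. Let $f^s$ be the ARS signature with the same $a,b,c,d$. Thus $f^s$ is $f$ or $(-1)^{x_1}f$. The six *mates* of $\mathcal F$ are the sets obtained from $\{f^s:f\in\mathcal F\}$ by a common permutation of $\lambda_1,\lambda_2,\lambda_3$.

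### 2.4 Polynomial interpolation

A signature is *available* if it comes from $\mathcal F$ by finitely many gadget constructions and applications of the next lemma. Adding finitely many available signatures does not change the complexity.

**Lemma 2.2.** *Each of the following can be added to a signature set by a polynomial-time Turing reduction.*

**(a)** *Suppose the set contains $(1,t)$, where $t\neq0$ is not a root of unity. One can add any binary signature $(s,s')$. For a member $f$ and an integer affine function $\ell$, one can also add the restriction of $f$ to the points of its support where $\ell$ is least.*

**(b)** *Suppose the set contains an ARS signature $\lambda$. Let $\nu:\overline{\mathbb Q}^{\,*}\to(\mathbb Q,+)$ be a homomorphism such that $k_j=\nu(\lambda_j)$ is an integer whenever $\lambda_j\ne0$. For any $s\ne0$, one can add the vector $s^k$ that has entries $s^{k_j}$ on the support of $\lambda$ and zeros elsewhere.*

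*Proof.* (a) For $s=t^m$, gadgets of size $O(m)$ realize $(1,s)$ and $s^{\ell(p)}f(p)$. The partition function is a Laurent polynomial in $s$ with polynomially many terms, so interpolation recovers its coefficients. These give the required values.

(b) Replace the $N$ occurrences of the new signature by $\lambda^m$. The value is $\sum_e c_e(\lambda^e)^m$, where $e$ ranges over exponent vectors of total degree $N$ on the support of $\lambda$. A Vandermonde system gives the sum of the $c_e$ over each class with a fixed value of $\lambda^e$. The number $k\cdot e=\nu(\lambda^e)$ is constant on each class. So we obtain $\sum_e c_es^{k\cdot e}$. ∎

We call $k$ a *valuation vector* of $\lambda$.

### 2.5 Tractable signature sets

A function is *affine* if, up to a scalar, it equals $i^q$ on an affine subspace over $\mathbb Z_2$ and vanishes elsewhere. Here $q$ is a quadratic polynomial over $\mathbb Z_4$ with even cross terms. Affine functions are closed under products, affine changes of variables, and summing out variables. An eight-vertex signature is a *matchgate* if $ax+dw=by+cz$, that is, if $\det O=\det I$.

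A signature is *branching* if its support meets at least three pairs. Otherwise it is a *loop signature*, and its legs split into pins and *blocks* of legs that determine one another. There are five kinds.

- A *point* has one support point and four pins.
- A *link* has two support points from different pairs. It has two pins and one block of two legs.
- A *junction* has one pair as its support. Its four legs form one block.
- A *crossing* has three or four support points in $A\cup D$ or in $B\cup C$. Its blocks are $\{x_1,x_3\}$ and $\{x_2,x_4\}$.
- A *touching* has three or four support points in any other two pairs. Each of its two blocks consists of adjacent legs.

A block of two legs is *flat* if the legs are adjacent, and *transversal* otherwise. It is an *equality* or *disequality* block according to the relation between the legs. A *flip* passes from one support point to another by complementing one block. Its *ratio* is the new value divided by the old value.

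The *cross ratio* $\kappa$ of a crossing is $ax/dw$ or $by/cz$. For a touching it is the corresponding quotient for its two pairs, defined up to inversion. With three support points, $\kappa$ is $0$ or $\infty$. Multiplying matrices shows:
$$\text{if } f,g\text{ are crossings with four points, then }f\cdot g\text{ is a touching with cross ratio }\kappa(f)\kappa(g). \tag{2}$$

A *loop set* is a set of loop signatures.

**Definition 2.3.** A loop set has *product type* if every touching has $\kappa=1$, and either all crossings have $\kappa=1$ or all have $\kappa=-1$.

**Definition 2.4.** A loop set is *twisted affine* if, after a gauge, the following hold for some $\theta\ne0$.

- **(T1)** Every touching has $\kappa=\pm1$. Either all crossings have $\kappa=\pm1$, or all have $\kappa=\pm i$.
- **(T2)** Flips of transversal blocks have ratio $\sim\theta$ when read in the directions $b\to c\to y\to z\to b$, $\ a\to d\to x$ and $a\to w\to x$. All other flips have ratio $\sim1$.
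- **(T3)** Either $\theta^2\sim1$, or the set has no crossing and no flat equality block and satisfies one of:
  - (i) it is six-vertex;
  - (ii) $\theta^4\sim1$, and its transversal blocks are all equality blocks or all disequality blocks.

**Definition 2.5.** A set is *one-sided* if the support of each member has constant Hamming weight, and its branching members are triangles whose pins all have the same value. Its *core* is obtained by replacing each triangle by its three restrictions to two support points. A loop set is its own core.

### 2.6 Known results

**Theorem 2.6.**

**(a)** [CLX] *The sum of a product of affine functions is computable in polynomial time. On general graphs, computing $\sum_{\sigma:V\to\{0,1\}}\prod_{uv\in E}2^{\sigma(u)\oplus\sigma(v)}$ is #P-hard.*

**(b)** [Va, CC] *If every member of $\mathcal F$ is a matchgate, then $\mathrm{Pl}(\mathcal F)$ is computable in polynomial time by the FKT algorithm.*

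**(c)** [CF22] *Planar Boolean #CSP with the unary function $(1,2)$ and a binary function $W$ is #P-hard whenever $W$ is invertible and not monomial.*

**(d)** [LV, Ve] *$\mathrm{Pl}(f)$ is #P-hard for the ARS signature with $\lambda=(3,1,1,1)$.*

Part (c) is a case of the planar #CSP dichotomy: $W$ is not a product-type function, and $(1,2)$ is neither affine nor the Hadamard transform of a matchgate. The signature in (d) has $(a,b,c,d)=(0,1,1,2)$. On the medial graph of a connected plane graph $G$, it computes twice the Tutte polynomial $T(G;3,3)$.

## 3 Main Theorem and Proof Outline

**Theorem 3.1.** *Let $\mathcal F$ be a finite reduced set of eight-vertex signatures. Then $\mathrm{Pl}(\mathcal F)$ is #P-hard except in the following cases, where it is computable in polynomial time.*

1. *Every member is a matchgate.*
2. *After a gauge, every member is affine.*
3. *$\mathcal F$ is a loop set or is one-sided, and its core has product type or is twisted affine.*
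4. *After a gauge, $\mathcal F$ is zero-field and has a mate that consists either*
   - *(a) of matchgates, or*
   - *(b) of junctions, touchings with $\kappa=\pm1$, and crossings with $\kappa=\pm i$.*

Each condition is a finite disjunction of polynomial systems in $\gamma$ and $\theta$, so the criterion is decidable.

For one signature with $ax\neq0$, a gauge and a scalar make $a=x=1$.

**Corollary 3.2.** *If $a=x=1$, then $\mathrm{Pl}(f)$ is #P-hard except in the following cases, where it is computable in polynomial time. Here $\epsilon=\pm1$.*

1. $by+cz=1+dw$.
2. *$f$ is affine after a gauge.*
3. *$b=y=c=z=0$, and either $(dw)^2=1$ or $(dw)^4=(d/w)^4=1$.*
4. *$(y,z,w)=\epsilon(b,c,d)$ and $d^2=\epsilon b^2c^2$.*
5. *$(y,z,w)=\epsilon(b,c,d)$, $\ d^2=\epsilon$, $\ c^2=b^2$ and $b^4+6\epsilon b^2+1=0$.*

The family discovered in [CFST] is case 5 with $\epsilon=1$ and $c=-b$. The three families missing there are:

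- case 3 with $dw=\pm i$;
- case 5 with $\epsilon=1$ and $c=b$;
- case 5 with $\epsilon=-1$.

Section 4 gives the algorithms, and Section 5 builds gadgets used in two of the cases. The rest of the proof is divided according to $\mathcal R$.

**Case I: $\mathcal R$ is infinite.** All binary signatures are available. We obtain condition 1, condition 3, or a reduction from planar #CSP.

**Case II: $\mathcal R$ is finite and not contained in $\{1,-1\}$.** Finiteness alone forces condition 2 or 3.

**Case III: $\mathcal R\subseteq\{1,-1\}$.** We reduce to ARS signatures and study the valuation vectors of $\lambda$ and $\hat\lambda$.

## 4 Planar Algorithms

**Lemma 4.1.** *If a loop set $\mathcal F$ has product type or is twisted affine, then $\mathrm{Pl}(\mathcal F)$ is computable in polynomial time.*

*Proof.* No member has three support points, so each support is described exactly by its pins and blocks. Group the edges into *components*, putting two edges together when they meet in a block. One edge determines the state of its whole component. We can therefore find a configuration $\sigma$ of nonzero weight $\omega$, or conclude that the value is zero.

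Call a component *free* if it contains no pin. The configurations of nonzero weight arise from $\sigma$ by reversing free components. So the partition function is
$$\omega\sum_{s}\ \prod_K r_K^{\,s_K}\prod_{K<K'}\kappa_{KK'}^{\,s_Ks_{K'}}, \tag{3}$$
with one bit $s_K$ for each free component $K$. Here $r_K$ is the product of the flip ratios when $K$ alone is reversed. The number $\kappa_{KK'}$ is a product of factors $\kappa^{\pm1}$, one for each touching or crossing shared by $K$ and $K'$.

A free component has even degree at every vertex. Two disjoint edge sets of even degree cross at an even number of vertices. Indeed, the faces of the first set can be 2-colored, and the second set changes color exactly at the crossings.

For product type this gives $\kappa_{KK'}=1$, and (3) factors. For a twisted affine set it gives $\kappa_{KK'}=\pm1$. By Theorem 2.6(a), it remains to show $r_K\sim1$. By (T2), $r_K\sim\theta^N$, where $N$ counts the transversal blocks of $K$ with signs.

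*Suppose $\theta^2\sim1$.* The set $K$ crosses its complement an even number of times, and each self-crossing contributes two blocks. So $K$ has an even number of transversal blocks, and $N$ is even.

In the other cases of (T3), $K$ has no self-crossing and no flat equality block.

*Suppose all transversal blocks are disequality blocks.* Oriented by $\sigma$, both $K$ and its complement are flows modulo 4. In the six-vertex case they are integer flows. The cycle $b\to c\to y\to z\to b$ is an orbit of rotation, so the sign of a block in $N$ records the side from which the complement crosses $K$.

The flow $K$ defines a height on its faces, which changes by one across each edge. The total change of this height along the complementary flow is zero. Hence $N\equiv0\pmod4$, and $N=0$ in the six-vertex case.

*Suppose all transversal blocks are equality blocks.* Let $K$ contain $n_0$ junctions in state $0000$ and $n_1$ in state $1111$. Counting zeros and ones on $K$ gives $N=2(n_1-n_0)$.

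Every cycle of $K$ crosses the complement of $K$ an even number of times. So the edges of $K$ can be 2-colored with the color changing exactly at transversal blocks. Reverse all edges of one color. Now only the junctions on $A$ have unequal numbers of zeros and ones, so there is an even number of them. Hence $4\mid N$. ∎

**Lemma 4.2.** *Condition 3 of Theorem 3.1 gives a polynomial-time algorithm.*

*Proof.* By Lemma 4.1, it suffices to eliminate triangles. By symmetry, let their pins have value 1. Form components as above, treating the three other legs of each triangle as loose ends. Propagate values from all pins. A conflict means that the value is zero.

The value is also zero unless the points $0000$ and $1111$ occur equally often. Assume they do. Then the excess of 1-pins over 0-pins equals the number of triangles. Every edge and every block has equally many zeros and ones. So, if a triangle is present, some component containing a pin also contains a loose end.

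The value of that loose end is forced, and its triangle becomes a point or a link of the core. Repeat until no triangle remains. ∎

**Lemma 4.3.** *Condition 4 of Theorem 3.1 gives a polynomial-time algorithm.*

*Proof.* We may assume the instance is connected. Write it as an ARS instance with signs $(-1)^{x_j}$ on some legs. If the number of signs is odd, reversing all arrows shows that the value is zero.

Otherwise, pair the signs along paths through corners of vertices. A sign moves to the other end of its edge at the cost of a factor $-1$. Two signs on adjacent legs amount to a product with the ARS signature $\lambda=(-1,-1,1,1)$. Every mate of this signature is a matchgate and a touching with $\kappa=1$.

Now apply Lemma 2.1. In case (a), use Theorem 2.6(b). In case (b), the set is twisted affine with $\theta=e^{\pi i/4}$, because the cross ratio of an ARS touching or crossing is the square of the ratio of its two weights. ∎

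## 5 Gadgets with Pins

In this section $\mathcal F$ is reduced and the binary signature $\Delta=(1,0)$ is realizable.

Modification by $\Delta$ restricts a signature to $x_j=0$ or to $x_j=1$. If $\mathcal F$ is not six-vertex, both points $0000$ and $1111$ are therefore realizable.

Pins in a common face can be *closed* when the numbers of 0-pins and 1-pins are equal: repeatedly join neighbors of opposite value. If $\mathcal F$ is not six-vertex, equality modulo 4 suffices, since the remaining pins can be joined in fours to points.

A *spacer* is a link with an equality block. One is obtained by restriction from any signature whose support contains a point of $A$ and a point of weight 2. Attaching a spacer to a leg complements the leg, introduces nonzero weights, and creates two pins of equal value. A flat spacer puts both pins on one side, which we may choose. A transversal spacer puts one on each side.

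**Lemma 5.1.** *Suppose a spacer is realizable. For every realizable $f$, some signature $\bar f(p)=f(\bar p)\prod_j u_j^{p_j}$ with all $u_j\ne0$ is realizable.*

*Proof.* If the spacer is flat, attach a copy to each leg. Put four pins between legs 1 and 2, and four between legs 3 and 4. If the spacer is transversal, attach $1,3,1,3$ copies to the four legs. In both cases the pins can be closed. ∎

**Lemma 5.2.** *If a triangle is realizable, then either $\mathcal F$ is one-sided, or some realizable signature has*
$$O\text{ diagonal},\qquad I=\begin{pmatrix}*&*\\0&*\end{pmatrix}\text{ with three nonzero entries},\qquad \det O=\det I. \tag{4}$$

*Proof.* Call a triangle *balanced* if its points have weight 2. Suppose balanced triangles with both pin values are realizable. Rotate them to have pins $x_4=1$ and $x_1=0$, respectively. Their product has $O=\mathrm{diag}(*,0)$ with $*\ne0$, and $I$ full and singular. Its rotation satisfies (4). We look for two such triangles in three cases.

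*A spacer is realizable.* By Lemma 5.1, one balanced triangle is enough. Let the given triangle be unbalanced. By symmetry its support is $\{0000,\ e_k+e_j,\ e_k+e_{j'}\}$, with a 0-pin at the remaining leg $l$. One of $j,j'$ is adjacent to $k$, so a restriction gives a flat spacer with 0-pins.

- If $k$ is adjacent to $l$, attach this spacer to $k$ with its pins next to $l$. Join the three 0-pins to the point $1111$, whose fourth leg becomes the new pin.
- Otherwise attach spacers to $j$ and $j'$ with their pins next to $l$. Close four of the five 0-pins.

In both cases the result is a balanced triangle.

*No spacer is realizable, but a junction $J$ on $A$ is.* The given triangle $\tau$ is balanced. By symmetry its pin is 1, so exactly one of its other legs is 1. Restricting the middle leg to 0 gives a transversal disequality link. Inserting this link into an edge moves a 1-pin across that edge, at the cost of nonzero weights. So we may route 1-pins freely.

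A copy of $J$ acts as a variable with four occurrences. Surround a variable $h$ by four copies of $\tau$, acting on $(h,v_j,v_{j+1})$ for $j\in\mathbb Z_4$. The solutions have $v_1=v_3$ and $v_2=v_4$, with exactly one of $h,v_1,v_4$ equal to 1.

On the outside, add copies of $\tau$ on $(v_j,v_{j+1})$ for $j=1,2,3$. Their third legs have value $h$. Join these three legs to a further copy of $J$. Three legs remain, with values $1-v_1$, $1-h$ and $1-v_4$.

Add one copy of $\Delta$. Close its 1-pin together with the seven 1-pins of the triangles, and use its 0-pin as the fourth leg. Each of the three solutions has a unique extension. So the result is a balanced triangle with pin 0.

*Neither is realizable.* Then every realizable support has constant weight. A branching support of weight 2 with more than three points contains points $p,\bar p,q,r$ from three pairs. The triangles $\{p,q,r\}$ and $\{\bar p,q,r\}$ are restrictions to facets and have opposite pin values. So either both pin values occur or $\mathcal F$ is one-sided. ∎

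**Lemma 5.3.**

**(a)** *A realizable touching with cross ratio $\kappa$ yields a realizable touching on $C\cup D$ with cross ratio $\kappa^{\pm1}$.*

**(b)** *A realizable crossing with three points yields a realizable touching with three points.*

*Consequently, if a realizable loop set does not have product type, then some $(0,I)$ with $I$ invertible and not monomial is realizable.*

*Proof.* (a) After rotation, only the support $A\cup B$ needs attention. A restriction gives a flat spacer. Attach copies to $x_2$ and $x_3$, with all four pins between these legs, and close the pins.

(b) For a crossing $f$ on $B\cup C$, rotate so that $by\ne0$ and use $f\cdot f^\pi$. For a crossing on $A\cup D$, use $f\cdot f$ if $ax\ne0$, and $f\cdot\bar f$ otherwise.

The last statement follows from (a), (b) and (2). ∎

## 6 Case I: Infinitely Many Binary Signatures

The set $\mathcal R$ lies in the projective line over a number field. So it contains a finite nonzero element that is not a root of unity. By Lemma 2.2(a), all binary signatures are available. We apply Section 5 to $\mathcal F$ enlarged by available signatures.

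**Lemma 6.1.** *If $(0,I)$ is available with $I$ invertible and not monomial, then $\mathrm{Pl}(\mathcal F)$ is #P-hard.*

*Proof.* Take a planar #CSP instance over $I$ and $(1,2)$. Replace each variable by a circle, whose orientation is its value. Represent each binary constraint by the touching $(0,I)$ between two circles, and each unary constraint by a binary modification. Apply Theorem 2.6(c). ∎

**Lemma 6.2.** *If a signature of the form (4) is available, then every member of $\mathcal F$ is a matchgate or $\mathrm{Pl}(\mathcal F)$ is #P-hard.*

*Proof.* Binary modifications give every pair of invertible diagonal matrices with equal determinants. Multiplying (4) by such pairs gives $(\mathbb 1,U)$ for every upper unipotent $U$. Rotation by $\pi$ gives the lower unipotent ones. Hence $(E,G)$ is available whenever $E$ is invertible and diagonal and $\det G=\det E$.

Suppose $h=(O,I)$ is available and $\det O\ne\det I$. The difference $\det O-\det I$ is invariant under rotation. We make two normalizations.

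- If exactly one of $a,x$ is nonzero, remove it by Lemma 2.2(a). The determinants do not change.
- If $h$ is a junction on $A$, replace it by $h\cdot h$.

After a rotation we now have $I\neq0$. Left and right multiplication by $\mathrm{SL}_2$ is transitive on nonzero matrices of a given determinant. So we may replace $I$ by
$$\begin{pmatrix}\det I+ax&a\\x&1\end{pmatrix}.$$
The rotation $h'=(O',I')$ of the resulting signature has $O'=\begin{pmatrix}x&a\\x&a\end{pmatrix}$. Since $\det O'=0$, the matrix $I'$ is invertible.

Put $E=\mathrm{diag}(a,-x)$ if $ax\neq0$, and $E=\mathbb 1$ otherwise. Then $O'EO'=0$, so $h'\cdot(E,G)\cdot h'=(0,I'GI')$. Choose $G$ so that $I'GI'$ is not monomial, and apply Lemma 6.1. ∎

**Theorem 6.3.** *If $\mathcal R$ is infinite, then condition 1 or 3 holds, or $\mathrm{Pl}(\mathcal F)$ is #P-hard.*

*Proof.* Suppose $\mathcal F$ is a loop set or is one-sided. Its core is available. By Lemmas 5.3 and 6.1, the core has product type or the problem is hard.

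Otherwise some member has three support points from distinct pairs. They are three of the four neighbors of an odd point $m$. Restrict to their facet, and then minimize the Hamming distance to $m$ using Lemma 2.2(a). This gives a triangle. Lemmas 5.2 and 6.2 finish the proof. ∎

## 7 Case II: Finitely Many Binary Signatures

Here $\mathcal R=\mu_n\cup\{0,\infty\}$, or $\mathcal R=\mu_n$ with $n\ge3$. We refer to these as the cases *with pins* and *without pins*. Call a full matrix $N$ *Hadamard* if $N_{11}N_{22}=-N_{12}N_{21}$.

### 7.1 Restrictions on realizable signatures

**Lemma 7.1.** *Let $N$ be $I(f)$ or $K(f,g)$, for realizable $f$ and $g$.*

- *Any two nonzero entries of $N$ have ratio in $\mu_n$.*
- *Without pins, $N$ is zero, monomial, or full and singular.*
- *With pins, $N$ is singular, monomial, or Hadamard. In the last case $n\mid4$.*

*Proof.* First let $N=I(f)$. By looping, $N$ and $N^T$ send each vector with ratio in $\mathcal R$ to zero or to another such vector.

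If $N=uv^T\neq0$, then $u$ and $v$ have ratios in $\mathcal R$, since $|\mathcal R|\ge3$. The assertions follow. So let $N$ be invertible.

Without pins, $N$ is a Möbius map permuting $\mu_n$. It preserves the unit circle and preserves or reverses its cyclic order. So it agrees with $t\mapsto\zeta t^{\pm1}$ on $\mu_n$ for some $\zeta\in\mu_n$, and hence everywhere.

With pins, the rows and columns of $N$ have ratios in $\mathcal R$, and so does $N(1,1)^T$. This gives the first assertion. If $N$ is not monomial, write its rows as $(p,q)$ and $(r,s)$, ordered so that $pq\ne0$.

The image of $(q,p)$ is $(2pq,\ rq+sp)$, so $|rq+sp|$ is $0$ or $2|pq|$. As $N$ is invertible, it must be Hadamard. The image of $(q,tp)$ is then $(pq(1+t),\ rq(1-t))$. This forces $t\in\mu_4$ for every $t\in\mu_n$.

Applying the result to $I(f^{\pi/2})$ shows that the $B$-entries of every realizable signature are zero or have ratio in $\mathcal R$. By (1), the same proof now applies to $K(f,g)$. ∎

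**Lemma 7.2.** *In the case without pins, the following hold after a gauge for all realizable $f$ and $g$.*

- *The support of $f$ is a union of pairs, and the two entries of each pair have ratio in $\mu_n$.*
- *All nonzero entries of $f$ have the same modulus.*
- *If $O(f)$ and $O(g)$ are full, then $(ax/by)(a'x'/b'y')=1$. In particular, each is singular or Hadamard.*

*Proof.* Lemma 7.1, applied to the rotations of $I(f)$, gives the first assertion for $B$, $C$ and $D$. It also equates the moduli on $D$ with those on $B$ and on $C$.

If $ax'\ne0$, then $K(f,g)$ shows that $xa'\neq0$ and $ax'/xa'\in\mu_n$. Since $\mathcal F$ is reduced, one gauge gives the first assertion for $A$.

The matrix $K(f,f)$ equates the moduli on $A$ and $B$, and a rotation does the same for $A$ and $C$. Only crossings remain, and for them we use the touching $f\cdot f$. The last assertion says that a full $K(f,g)$ is singular. ∎

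### 7.2 Loop sets

**Lemma 7.3.** *Let $\mathcal G$ be a loop set whose supports are unions of pairs, with the two entries of each pair equivalent under $\sim$. Suppose that every touching in $\mathcal G$, and every product of two crossings in $\mathcal G$, is affine. Then $\mathcal G$ is twisted affine.*

*Proof.* Condition (T1) follows from (2). For a crossing, let $\rho$ be an inner entry divided by an outer entry. Its flips have ratios $\sim\rho^{\pm1}$. The product of two crossings gives $\rho\rho'\sim1$. So all the $\rho$ are equivalent to one $\theta$ with $\theta^2\sim1$. ∎

**Lemma 7.4.** *In the case without pins, if $\mathcal F$ is a loop set, then it has product type or is twisted affine.*

*Proof.* Realizable touchings that meet $D$ have $\kappa=1$ by Lemma 7.1. The others have $\kappa=\pm1$ by Lemma 7.2. If all have $\kappa=1$, then $\mathcal F$ has product type by (2).

Otherwise let $h$ be a realizable touching on $A\cup B$ with $\kappa=-1$, scaled to have entries of modulus 1. The entries of $h\cdot D_t\cdot h^\pi$ have moduli $|1+t|$ and $|1-t|$. By Lemma 7.2, $n=4$.

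Denote the entries of $h$ by primes, and choose the gauge with $x'\sim b'$. For each realizable touching $f$ on $A\cup B$, the matrix $K(f,h)$ gives $a\sim b$. In particular $a'\sim x'$, and then $K(f,h)$ gives $a\sim x$ for every realizable $f$ meeting $A$. So all realizable touchings are affine, and Lemma 7.3 applies. ∎

**Lemma 7.5.** *In the case with pins, if $\mathcal F$ is a loop set or is one-sided, then its core has product type or is twisted affine.*

*Proof.* Suppose the core does not have product type. Lemmas 5.3 and 7.1, together with (2), give (T1) and $n\mid4$.

By restriction, every flip in the core occurs in a realizable link or junction. Flat disequality links, and junctions on $B$, $C$ or $D$, have ratio $\sim1$ by Lemma 7.1. We name the other ratios as follows.

| realizable signature | ratio | direction |
|---|---|---|
| flat spacer | $u$ | block $00\to11$ |
| transversal spacer | $t$ | block $00\to11$ |
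| transversal disequality link | $\theta$ | as in (T2) |
| junction on $A$ | $j$ | $a\to x$ |

A gauge divides $u$ and $t$ by $\gamma$, and divides $j$ by $\gamma^2$.

A *chain* places links in series along an edge, using an even number of spacers. If the pins on each side can be closed, the chain is a binary gadget, so its ratio is $\sim1$. Successive spacers contribute their ratios with alternating exponents. Two consecutive $\theta$-links contribute with the same exponent exactly when their 1-pins lie on the same side.

Each of the four ratios is well defined modulo $\sim$:

- The chain $(\theta,\theta')$, with 1-pins on opposite sides, gives $\theta\sim\theta'$.
- The chain $(u,u')$, with all pins on one side, gives $u\sim u'$.
- The chain $(t,t')$ gives $t\sim t'$ if the pin values differ. Otherwise use $(t,t',t,t)$.
- The product of two junctions on $A$ is a junction on $B$, which gives $j\sim j'$.

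*Suppose a flat spacer is realizable.* Choose the gauge with $u\sim1$. Each of the following relations holds whenever the signatures involved are realizable.

- Flat spacers on two adjacent legs of a junction on $A$ give a junction of weight 2 with ratio $(j/u^2)^{\pm1}$. So $j\sim1$.
- The chains $(t,u,t,u)$ and $(\theta,\theta,u,u)$, with the pins of one flat spacer on each side, give $t^2\sim1$ and $\theta^2\sim1$.
- In the chain $(\theta,t,u)$, the first two links put equal pins on exactly one side. Put the pins of $u$ on that side. This gives $t\sim\theta$.

So (T2) and the first alternative of (T3) hold.

*Suppose no flat spacer is realizable.* Then the core has no flat equality block. Also, $\theta$-links and $t$-links cannot both be realizable, since placing them in series and closing two opposite pins would give a flat spacer. If a junction $J$ on $A$ is realizable, choose the gauge with $j\sim1$. If there are no transversal links, we are done.

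Suppose there are $\theta$-links. A crossing in the core gives $\theta^2\sim(y/c)(b/z)=\kappa\sim1$. If $\mathcal F$ is not six-vertex, the chain $(\theta,\theta,\theta,\theta)$ gives $\theta^4\sim1$. So (T3) holds.

Suppose there are $t$-links. If $J$ is not realizable, choose the gauge with $t\sim1$. Otherwise the junction $\bar J$ of Lemma 5.1 has ratio $t^4/j$, so $t^4\sim1$. If the core also contains a crossing $f$, then $J\cdot f$ is a junction on $B$ with ratio $\sim(t^2/j)^{\pm1}$, so $t^2\sim1$. Thus (T3) holds with $\theta=t$. ∎

### 7.3 Branching signatures

**Lemma 7.6.** *Suppose $\mathcal F$ has a branching member and no triangle is realizable. Then $\mathcal F$ is affine after a gauge.*

*Proof.* For a facet contained in a realizable support, put
$$\varphi=\frac{(A\text{-entry})(D\text{-entry})}{(B\text{-entry})(C\text{-entry})}.$$
We prove three statements.

1. Every realizable branching support is a facet or consists of all eight points, and the latter occurs.
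2. We have $n\mid4$. Also $\varphi\varphi'=\pm1$ whenever $\varphi$ comes from a facet with fixed value 0 and $\varphi'$ from a facet with fixed value 1.
3. For a realizable signature with eight points, $O$ and $I$ are both singular or both Hadamard.

Statement 2 has the following consequence. Choose the gauge so that one $\varphi$ equals 1. Then every $\varphi$ is $\pm1$. By Lemma 7.1, all nonzero entries of a realizable branching signature are then equivalent under $\sim$.

We also use a norm computation. Let $N$ be an outer or inner matrix whose nonzero entries have modulus 1. The rows of $N\,\mathrm{diag}(1,t)\,N$ have norm
$$1\ \text{ if }N\text{ is monomial},\qquad 2\ \text{ if }N\text{ is Hadamard},\qquad 2\sqrt2\ \text{ if }N\text{ is full and singular}. \tag{5}$$
The first two values hold for all $t\in\mu_n$. The third holds for $t=N_{11}/N_{22}\in\mu_n$, because the matrix then equals $2N_{11}N$.

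Suppose statement 1 holds and branching signatures have constant modulus on their supports. Then $f$ cannot have one Hadamard matrix and one full singular matrix. Otherwise $f\cdot D_t\cdot f$ would have eight points and rows of different norms.

*Without pins.* Use the gauge of Lemma 7.2. If a branching signature $f$ had one monomial matrix, then by (5) some $f\cdot D_t\cdot f$ would have entries of modulus 1 and entries of larger modulus. This proves statement 1. Statement 3 follows, and both matrices are singular by Lemma 7.1.

Let $f$ and $g$ have eight points, with entries of modulus 1. Modify the two middle edges of $f\cdot g$ by $t$ and $t'$. The outer and inner entries then have moduli
$$|bb'+tt'ax'|\qquad\text{and}\qquad|t'dd'+tcz'|.$$
Take $t=t'dd'/(cz')$, so that the second modulus is 2. The first must be 0 or 2. Hence
$$t'^2\cdot\frac{ad}{bc}\cdot\frac{x'd'}{b'z'}=\pm1\qquad\text{for all }t'\in\mu_n.$$
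Together with rotations, this proves statement 2.

*With pins.* No triangle is realizable. So a realizable support containing three points from distinct pairs contains their whole facet. One further point then forces all eight points. A facet yields a spacer, so by Lemma 5.1 facets with both fixed values occur.

Take $f$ supported on the facet $x_4=0$ and $g$ supported on the facet $x_1=1$. Modify leg $x_3$ of $f$ by $t\in\mu_n$ and form the product. It has eight points, which proves statement 1. Its value of $by/dw$ is
$$t^{-2}\varphi\varphi'\,(yy'/ww')^2,$$
and this is $\pm1$ by Lemma 7.1. As $t$ is arbitrary and $yy'/ww'\in\mu_n$, statement 2 follows.

Fix the gauge as above. For a signature with eight points, the facets $x_1=0$ and $x_2=1$ give $ax=\pm by$. So $O$ is singular or Hadamard, as is $I$. Statement 3 now follows from (5).

*Conclusion.* Realizable signatures supported on a facet are affine, since $\varphi=\pm1$. Write a realizable signature with eight points as $a\cdot i^q$, where $q$ is multilinear over $\mathbb Z_4$ in the coordinates given by the basis $0011,1100,0101$. Its quadratic coefficients are even because $ax/by=\pm1$ and every $\varphi=\pm1$. Its cubic coefficient vanishes because $ax/by=dw/cz$, by statement 3. So every realizable branching signature is affine.

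Fix one such signature $f_0$ with eight points, and let $g$ be a realizable loop signature. After a rotation, each matrix of $g$ is diagonal or antidiagonal. Thus
$$g\cdot f_0=W(x_1,x_2)\,f_0',$$
where $W$ lists the values of $g$, and $f_0'$ is $f_0$ with $x_1,x_2$ possibly exchanged or complemented. Therefore $g$ is affine if $g\cdot f_0$ is.

For a link, touching or crossing, $g\cdot f_0$ is branching and hence affine. For a junction it is a touching, which we have just treated. Points are affine. ∎

**Theorem 7.7.** *If $\mathcal R$ is finite and not contained in $\{1,-1\}$, then condition 2 or 3 holds.*

*Proof.* By Lemma 7.2, a triangle can be realizable only in the case with pins. Lemma 7.1 excludes (4), so $\mathcal F$ is then one-sided by Lemma 5.2. Lemmas 7.4, 7.5 and 7.6 now cover all possibilities. ∎

## 8 Case III: The Zero-Field Case

### 8.1 Arrow reversal symmetry

Let $\mathcal G$ be a finite set of ARS signatures, identified with their vectors $\lambda$. Let $\mathcal S$ be its closure under scalars, products, rotation and Lemma 2.2(b). By Lemma 2.1, we may permute coordinates $1,2,3$ at will.

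For $\{g,h,l\}=\{1,2,3\}$, put
$$M_g=\{\lambda:\lambda_0\lambda_g=\lambda_h\lambda_l\}.$$
The set $M_1$ consists of the matchgates. The sets $M_2$ and $M_3$ are given by $ad=-bc$ and $ad=bc$. Each $M_g$ is closed under products and rotation.

A vector is *torsion* if all ratios of its nonzero entries are roots of unity. A vector that is not torsion has a nonconstant valuation vector, because $\overline{\mathbb Q}^{\,*}$ modulo roots of unity is a $\mathbb Q$-vector space.

**Lemma 8.1.** *Either $\mathrm{Pl}(\mathcal G)$ is #P-hard, or $\mathcal S\subseteq M_g$ for some $g$, or every member of $\mathcal S$ is torsion.*

*Proof.* Assume the problem is not #P-hard. By Theorem 2.6(d), no member with four nonzero entries has a valuation vector $(e,e',e',e')$ with $e\ne e'$.

No member has exactly three nonzero entries either. Otherwise $\nu=0$ gives the indicator of its support. The rotation of this indicator is $\frac12(3,\pm1,\pm1,\pm1)$, whose 3-adic valuation vector was just excluded.

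*Step 1: if $\ell_s=(s,s^{-1},1,1)\in\mathcal S$ for all $s\ne0$, then $\mathcal S\subseteq M_1$.*

Let $\lambda\in\mathcal S\setminus M_1$. The rotation of $\lambda\ell_s$ also lies outside $M_1$. It equals $\frac12(F_+,F_-,G_+,G_-)$, where
$$F_\pm=s\lambda_0+\lambda_1/s\pm(\lambda_2+\lambda_3),\qquad G_\pm=s\lambda_0-\lambda_1/s\pm(\lambda_2-\lambda_3).$$
So an $F$ and a $G$ never vanish together.

If $\lambda_0\lambda_1\ne0$, then $F_+$ has a nonzero root. At that root $F_-$ must vanish too, since three nonzero entries are excluded. Hence $\lambda_2+\lambda_3=0$. Likewise $G_+$ gives $\lambda_2=\lambda_3$, so the support of $\lambda$ is $\{0,1\}$.

If $\lambda_0\lambda_1=0$, then $\lambda_2\lambda_3\ne0$, and the support is $\{2,3\}$. So every member outside $M_1$ has one of these two supports.

Support $\{0,1\}$ is impossible, because for generic $s$ the rotation of $\lambda\ell_s$ would have four nonzero entries. Thus both $\lambda$ and $\hat\lambda$ have support $\{2,3\}$, which forces $\lambda_2=-\lambda_3$. But $\lambda^2$ also lies outside $M_1$ and violates this equation.

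*Step 2: valuation vectors.*

Suppose some member is not torsion. If it has two nonzero entries, Lemma 2.2(b) replaces them by $3$ and $1$. The rotation then has four nonzero entries and is not torsion. So some member with four nonzero entries has a nonconstant valuation vector $k$.

Choose an odd prime $p$ dividing none of the nonzero integers $2\hat k_h$, and rotate $(1+p)^k$. Entry 0 is a $p$-adic unit. For $h\neq0$, entry $h$ is congruent to $p\hat k_h$ modulo $p^2$.

If $\hat k_1\hat k_2\hat k_3\ne0$, we obtain the excluded valuation vector $(0,1,1,1)$.

Suppose exactly one of the three vanishes, say $\hat k_1$. Then $(1+p)^k$ and its rotation lie in $M_1$. The valuation vector of the rotation is therefore $(0,2,1,1)$, and Step 1 gives $\mathcal S\subseteq M_1$.

In the remaining case we may assume that only $\hat k_1$ is nonzero. Then $(1,1,s,s)\in\mathcal S$ for all $s\ne0$.

*Step 3: the remaining case.*

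Multiplication by $(1,1,s,s)$ scales $a$ and $b$ by $s$. After a rotation it scales $a$ and $c$. For $(a,b,c,d)\in\mathcal S$ we thus have
$$(d+sb,\ d-sb,\ c+sa,\ c-sa)\in\mathcal S.$$

Suppose $a^2d^2\ne b^2c^2$. If $bd\neq0$ or $ac\neq0$, then $s=d/b$ or $s=c/a$ leaves exactly three nonzero entries. So $bd=ac=0$, and by rotation $cd=ab=0$. The signature is therefore a crossing. After scaling, all its weights are 1.

Draw an arbitrary graph in the plane, allowing crossings. Replace each vertex by a thin closed curve around its half-edges, so that the curves of adjacent vertices touch at the midpoint of their edge. Use the crossing above at all intersections. Each curve passes through an even number of them, so it has exactly two states. Fix a reference state for each curve.

At each touching use $(1,1,s,s)$ with $s=2$ or $s=1/2$, chosen so that reversing exactly one of the two curves doubles the weight. This computes the #P-hard sum in Theorem 2.6(a), a contradiction.

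So all members satisfy $ad=\pm bc$. If always $ad=bc=0$, then $\mathcal S\subseteq M_2$. Otherwise we may assume that some member has $ad=-bc\ne0$. The two scalings turn it into $(a,b,c,d)=(-\frac23,2,\frac13,1)$, for which $\lambda$ is proportional to $(2,1,2,4)$. Its 2-adic valuation vector $k=(1,0,1,2)$ has $\hat k_2=0$ and $\hat k_1\hat k_3\neq0$. Step 2 gives $\mathcal S\subseteq M_2$. ∎

**Lemma 8.2.** *Suppose every member of $\mathcal S$ is torsion. Then every touching in $\mathcal S$ is affine. Moreover, either all members are affine, or some mate of $\mathcal G$ satisfies condition 4(b).*

*Proof.* View $\lambda$ as a function of the two bits of its index. It differs from $(a,b,c,d)$ by a Hadamard transform on one bit. So the signature is affine exactly when $\lambda$ is. This property is invariant under rotation and under permutations of coordinates.

As before, three nonzero entries are impossible, since $(3,\pm1,\pm1,\pm1)$ is not torsion. If $\lambda$ has two nonzero entries with ratio $u$, then its rotation shows that $u=\pm1$ or $|1+u|=|1-u|$. So $u\in\mu_4$. Thus $\lambda$ is affine whenever $\lambda$ or $\hat\lambda$ has a zero entry. This covers all touchings.

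Otherwise $\lambda$ and $\hat\lambda$ each have four entries of equal modulus. Regard $a,b,c,d$ as vectors in $\mathbb R^2$. The equalities say that each of $a,d$ is orthogonal to each of $b,c$, and that $|a|=|d|$ and $|b|=|c|$. So either the signature is a crossing, or $d=\pm a$ and $c=\pm b$.

In both cases, after a permutation of the last three coordinates,
$$\lambda\propto(1,\ \epsilon,\ u,\ -\epsilon u),\qquad\epsilon=\pm1. \tag{6}$$
The rotation of $\lambda^2$ has a zero entry, so $u^2\in\mu_4$. If $u\in\mu_4$, then $\lambda$ is affine. Hence every non-affine member has the form (6) with $u^4=-1$, up to a permutation.

Suppose such a member $\lambda^*$ exists, and permute coordinates so that it has exactly the form (6). We claim that every $\lambda\in\mathcal S$ is a loop signature.

If $\lambda$ has two nonzero entries, then both $\lambda$ and $\lambda\lambda^*$ have ratio in $\mu_4$. So its support is $\{0,1\}$ or $\{2,3\}$, as required. One nonzero entry is also allowed.

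If $\lambda$ has four nonzero entries, then one of $\lambda$ and $\lambda\lambda^*$ is not affine. Call it $\lambda'$. Suppose $\lambda'\propto(1,v,\pm1,\mp v)$ with $v^4=-1$. Then
$$\lambda'\lambda^*\propto(1,\pm v,\pm u,\pm uv)$$
is not affine. It must be a permutation of (6), which requires $u^2v^2=1$ and $u^2=v^2$. This contradicts $u^4=-1$. The same argument excludes the form with coordinates 2 and 3 exchanged.

So $\lambda'$ has the form (6). Hence $\lambda_0=\pm\lambda_1$ and $\lambda_2=\pm\lambda_3$, which proves the claim.

Finally, the product of any crossing with $\lambda^*$ is an affine touching. Since $\kappa(\lambda^*)=\pm i$, statement (2) shows that every crossing has $\kappa=\pm i$. ∎

### 8.2 Reduction to arrow reversal symmetry

**Theorem 8.3.** *If $\mathcal R\subseteq\{1,-1\}$, then condition 2, 3 or 4 holds, or $\mathrm{Pl}(\mathcal F)$ is #P-hard.*

*Proof.* Let $N$ and $N^T$ send vectors with ratio in $\mathcal R$ to zero or to such vectors. Then
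$$(N_{22},N_{21})=\epsilon(N_{11},N_{12})\qquad\text{for some }\epsilon\in\mathcal R.$$
For $\mathcal R=\{1\}$, this follows from the equality of the row sums and of the column sums. For $\mathcal R=\{1,-1\}$, write $N$ in the basis $(1,1),(1,-1)$. Each row and each column has at most one nonzero entry, so the matrix is diagonal or antidiagonal.

Apply this to the rotations of $I(f)$, for realizable $f$. The two entries of each nonzero pair $B,C,D$ differ by a sign in $\mathcal R$. The sign of $D$ agrees with those of $B$ and $C$ whenever they are defined.

Next apply it to $K(f,g)$. Since $\mathcal F$ is reduced, after a gauge every nonzero pair $A$ also has a sign in $\mathcal R$. The product of the signs of $A$ and $B$ is the same for all realizable signatures that meet both. If it is $-1$, apply the gauge $\gamma=i$. Now the sign of $A$ agrees with that of $B$ and, by rotation, with that of $C$.

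Call a signature *pure* if all its signs agree. By the above, only crossings can be impure. If $\mathcal R=\{1\}$, all signs are $+1$.

*Suppose all members of $\mathcal F$ are pure.* Then $\mathcal F$ is zero-field, and each $f^s$ is realizable. Lemmas 8.1 and 8.2, applied to $\{f^s\}$, give hardness, condition 2, or condition 4.

*Suppose some crossing $X\in\mathcal F$ is impure.* Then $-1\in\mathcal R$. Multiplication by $X$ changes the outer signs and the inner signs by opposite factors. If $g$ were branching or a pure crossing, then $X\cdot g$ would be impure without being a crossing. So $\mathcal F$ is a loop set, and all its crossings are impure.

Multiply each crossing by $i^{x_1+x_2}$. This makes it pure, preserves its cross ratio, and changes flip ratios only by powers of $i$. Let $\mathcal G$ be the ARS set obtained by then passing from each $f$ to $f^s$.

In an instance, every component is free and has an even number of transversal blocks, as in Lemma 4.1. So the product of the factors $i^{x_1+x_2}$ is a constant times one state-dependent sign for each component. The binary signature $(1,-1)$ supplies these signs. Hence $\mathrm{Pl}(\mathcal G)$ reduces to $\mathrm{Pl}(\mathcal F)$.

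Apply Lemma 8.1 to $\mathcal G$. A crossing lies in neither $M_2$ nor $M_3$. If $\mathcal G\subseteq M_1$, its touchings have $\kappa=1$ and its crossings have $\kappa=-1$, so it has product type. In the torsion case it is twisted affine, by Lemmas 8.2 and 7.3. Both properties pass back to $\mathcal F$. ∎

## 9 Proof of Main Theorem

Conditions 1 and 2 give polynomial-time algorithms by Theorem 2.6. Conditions 3 and 4 do so by Lemmas 4.2 and 4.3. If none of the four conditions holds, then Theorems 6.3, 7.7 and 8.3 show that $\mathrm{Pl}(\mathcal F)$ is #P-hard. This proves Theorem 3.1. ∎

**Proof of Corollary 3.2.** Conditions 1 and 2 of the theorem are cases 1 and 2.

Under condition 3, $f$ is a junction, a touching with four points, or a crossing with four points, since $ax\ne0$. A junction is affine. A touching of product type is a matchgate, and a twisted affine touching is affine after a gauge.

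A crossing has product type exactly when $(dw)^2=1$. If it is twisted affine, then $dw\sim1$ and $d\sim w$. Conversely, these relations give (T1)–(T3) with $\theta=1$, in the gauge that makes $a=d$. This is case 3.

Condition 4 requires $(y,z,w)=\epsilon(b,c,d)$ and a gauge with $\gamma^2=\epsilon$. Then $f^s=(\gamma,b,c,d)$. Membership in $M_1$ is case 1, and membership in $M_2\cup M_3$ is case 4.

Junctions and touchings lie in $M_2$, so it remains to consider a mate that is a crossing with $\kappa=\pm i$. If $f^s$ itself is that crossing, we are in case 3. Otherwise $d^2=\gamma^2$ and $c^2=b^2$, and the condition $u^4=-1$ in (6) reads
$$(\gamma-b)^4+(\gamma+b)^4=0.$$
This is $b^4+6\epsilon b^2+1=0$, which is case 5. ∎

**Remark.** The three new families are #P-hard on general graphs. There the legs can be labelled in any order, so we may also use the signature $\tilde f$ obtained by exchanging $x_2$ and $x_3$. The set $\{f,\tilde f\}$ fails every condition of Theorem 3.1:

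- Neither $f$ nor any mate of it is a matchgate, which excludes conditions 1 and 4(a).
- The signature $\tilde f$ is not affine in any gauge and has no mate that is a crossing, which excludes conditions 2 and 4(b).
- The signature $\tilde f$ is branching or is a touching with $\kappa=\pm i$, which excludes condition 3.

So, unless $\mathrm{FP}=\#\mathrm P$, these families are not $\mathscr P$-, $\mathscr A$- or $\mathscr L$-transformable in the sense of [CFST]. The criteria in [CFST, Section 2.5] show that the example in our introduction and the families in case 5 are not matchgate-transformable either.
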